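\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\title[Vector bundles on twistor spaces]{Vector bundles on twistor spaces:\\ existence, moduli and resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
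\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\begin{abstract}
We determine, in every rank, the Chern classes of holomorphic, of stable and of irreducible vector bundles on the twistor space of a very general hyperk\"ahler K3 surface. For every compact simple hyperk\"ahler manifold $M$, we show that the underlying topological bundle of a holomorphic bundle of rank greater than $\dim_\C M$ on $\Tw(M)$ carries stable structures, and that their moduli space has components of arbitrarily large dimension. We also prove that every torsion-free coherent sheaf on the twistor space of a compact anti-self-dual four-manifold has a finite resolution by vector bundles, and that on the twistor space of a K3 surface every coherent sheaf has one.
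\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theory of vector bundles on a projective manifold draws constantly on an ample line bundle. It supplies many bundles with given rank and determinant, it resolves every coherent sheaf, and it enters Maruyama's theorem \cite{maruyama2} that the stable bundles of one topological type form a bounded family. On a general compact complex manifold one still has stability, moduli spaces and the Kobayashi--Hitchin correspondence \cite{lubke-teleman}, but three basic questions have to be asked anew. Which topological bundles are holomorphic, or stable? How large are their moduli spaces? Are there enough bundles to resolve coherent sheaves?

Most of what is known concerns surfaces. There the existence problem was studied by Elencwajg and Forster \cite{elencwajg-forster} and by B\u{a}nic\u{a} and Le Potier \cite{banica-lepotier}, and it was solved in rank 2 on K3 surfaces by Teleman and Toma \cite{teleman-toma}. Its difficulty comes from \emph{irreducible} bundles, those with no nonzero subsheaf of smaller rank. Schuster \cite{schuster} proved that coherent sheaves on compact surfaces have locally free resolutions. Voisin \cite{voisin} showed that this fails in dimension three, already for the ideal of a point on a general torus.

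In this paper we take up these questions for twistor spaces. The twistor space $\Tw(M)$ of a compact simple hyperk\"ahler manifold $M$ is a non-K\"ahler manifold fibred over $\CP$. Kaledin and Verbitsky \cite{kaled-verbit} showed that it has a balanced metric, related its stable bundles to non-Hermitian Yang--Mills connections on $M$, and proved that a bundle which is stable on the generic fibre is stable, and in fact irreducible. Tomberg found a stable bundle which is stable on no fibre \cite{tomberg1}. He then proved that fibrewise stability is Zariski open, and that irreducible bundles of rank 2 and 3 are generically fibrewise stable \cite{tomberg2}. Biswas and Tomberg \cite{biswas-tomberg} extended this to prime rank, and gave counterexamples in all composite ranks when $M$ is a K3 surface.

These results compare different kinds of bundles. Our first theorem says which bundles of each kind exist. We write $V|_M$ for the restriction of a topological bundle $V$ to a fibre. The meaning of ``very general'' is given in Definition \ref{def:very-general}.

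\begin{thmA}
Let $M$ be a K3 surface with a very general hyperk\"ahler metric, let $V$ be a topological complex vector bundle of rank $r \ge 2$ on $\Tw(M)$, and put $k = c_2(V|_M) \in \Z$. Among the bundles with the rank and Chern classes of $V$:
\begin{enumerate}
\item[(i)] there is a holomorphic one if and only if there is a stable one, and this happens if and only if $c_1(V|_M) = 0$ and either $k = 0$ or $k \ge 2$;
\item[(ii)] there is an irreducible one if and only if there is a generically fibrewise stable one, and this happens if and only if $c_1(V|_M) = 0$ and $k \ge 2r$.
\end{enumerate}
For $r \ge 3$ these structures exist on $V$ itself.
\end{thmA}

The class $c_2(V)$ lies in a lattice of rank 23, and $k$ is only one of its coordinates. Stability thus puts no restriction on the other 22, nor on $c_3(V)$. In rank 2 we prescribe only the Chern classes, and not the mod 2 invariant of Atiyah and Rees \cite{atiyah-rees}. The second theorem shows that boundedness fails on every $\Tw(M)$, for every topological type of large enough rank which is holomorphic at all.

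\begin{thmB}
Let $M$ be a compact simple hyperk\"ahler manifold and $E$ a holomorphic vector bundle on $\Tw(M)$ of rank greater than $\dim_\C M$. Then the moduli space of stable holomorphic structures on the underlying topological bundle of $E$ is nonempty, and has irreducible components of arbitrarily large dimension. If $E$ is irreducible, or generically fibrewise stable, there are families of arbitrarily large dimension whose members all have the same property.
\end{thmB}

This applies, for instance, to a trivial bundle on the simply connected manifold $\Tw(M)$. The third theorem holds for the twistor spaces of all compact anti-self-dual four-manifolds. These threefolds form a very large class: by Taubes \cite{taubes}, every finitely presented group is the fundamental group of one of them.

\begin{thmC}
Let $Z$ be the twistor space of a compact anti-self-dual four-manifold. Every torsion-free coherent sheaf $F$ on $Z$ has a resolution
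\[
0 \longrightarrow E_3 \longrightarrow E_2 \longrightarrow E_1 \longrightarrow E_0 \longrightarrow F \longrightarrow 0
\]
by holomorphic vector bundles. Every coherent sheaf has such a resolution if $Z$ is the twistor space of any hyperk\"ahler K3 surface, or if all irreducible surfaces in $Z$ are Moishezon (in particular, if there are none).
\end{thmC}

We do not know whether sheaves supported on non-Moishezon surfaces in other twistor spaces always have resolutions.

The proofs use several classical ideas. For Theorem B we perform elementary transformations in the sense of Maruyama \cite{maruyama1} on two antipodal fibres. A class which is ample on one of them is anti-ample on the other, so the two transformations cancel topologically, while each of them contributes parameters. The rank 2 case of Theorem A combines the Serre construction, as applied to lines and conics by Hartshorne \cite{hartshorne}, the smoothing of trees of rational curves \cite{kollar}, and the method of \cite{elencwajg-forster, banica-lepotier} of finding irreducible bundles by counting parameters. For Theorem C we use twistor lines to kill obstructions in $H^2$, with the help of the Penrose transform \cite{hitchin}. The strategy of removing such obstructions by changing an auxiliary bundle comes from the case of surfaces \cite{schuster, schroer-vezzosi}.

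Section \ref{sect:prelim} fixes notation and records two lemmas. Theorem B is proved in Section \ref{sect:modif}, Theorem A in Section \ref{sect:K3}, and Theorem C in Section \ref{sect:resol}, which is independent of the two preceding sections.

\section{Preliminaries} \label{sect:prelim}

We refer to \cite{kaled-verbit, tomberg2} for hyperk\"ahler twistor spaces, to \cite{lubke-teleman} for stability and moduli spaces, and to \cite{huybrechts} for K3 surfaces. Sheaves are coherent analytic, and bundles are holomorphic unless they are called topological.

Let $M$ be a compact hyperk\"ahler manifold of complex dimension $2n$ which is \emph{simple}, that is, simply connected with $h^{2,0} = 1$. Its induced complex structures $I$ form a sphere $\CP$, with antipodal map $I \mapsto -I$. Each gives a K\"ahler manifold $(M_I, \omega_I)$. The twistor space $Z = \Tw(M)$ is $M \times \CP$ with its natural complex structure, and we denote the projections by $\sigma : Z \to M$ and $\pi : Z \to \CP$. The map $\pi$ is holomorphic with fibres $M_I$, and these are the only irreducible hypersurfaces in $Z$ \cite[Proposition 2.17]{tomberg2}. The \emph{twistor lines} $\ell_x = \sigma^{-1}(x)$ are rational curves with normal bundle $\OO(1)^{\oplus 2n}$. We write $\OO(a) = \pi^*\OO_{\CP}(a)$ and $E_I = E|_{M_I}$.

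There is a decomposition $H^2(M, \mathbb{R}) = H^+ \oplus H^-$. The space $H^+$ is three-dimensional and spanned by the $[\omega_I]$, and the harmonic forms in $H^-$ are primitive of type $(1,1)$ for all $I$. Moreover,
\[
\Pic M_I = H^2(M, \Z) \cap \left(\mathbb{R}[\omega_I] \oplus H^-\right).
\]
If the component $\alpha^+ \in H^+$ of a class $\alpha$ is nonzero, it is a positive multiple of $[\omega_I]$ for exactly one $I$, which we denote by $I(\alpha)$. Note that $I(-\alpha) = -I(\alpha)$. If $\alpha$ is also integral, $L_\alpha$ will be the line bundle on $M_{I(\alpha)}$ with first Chern class $\alpha$.

The first Chern class of a line bundle on $Z$ restricts to a class on $M$ which has type $(1,1)$ for all $I$, and so lies in $H^-$. Hence the line bundle has degree zero on every $M_I$. It also follows that its degree for the balanced metric of $Z$ is, up to a fixed positive factor, its degree on a twistor line. We normalize so that $\deg \OO(1) = 1$.

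\begin{definition}
A bundle $E$ on $Z$ or on $M_I$ is \emph{stable} if $\deg S/\rk S < \deg E/\rk E$ for all subsheaves $S$ with $0 < \rk S < \rk E$, and \emph{irreducible} if it has no such subsheaves. A bundle $E$ on $Z$ is \emph{generically fibrewise stable} if $E_I$ is stable for all but finitely many $I$.
\end{definition}

It is enough to test \emph{saturated} subsheaves, those with torsion-free quotient. A saturated subsheaf is a subbundle outside a set of codimension 2. We will use the following two known results.

\begin{theorem}[{\cite{kaled-verbit}, \cite[Theorem 4.1]{tomberg2}}] \label{thm:KVT}
A generically fibrewise stable bundle on $\Tw(M)$ is irreducible. The converse holds in rank 2.
\end{theorem}

\begin{theorem}[{twistor transform, see \cite{AHS, kaled-verbit}}] \label{thm:transform}
Let $M$ be a K3 surface. A stable bundle of degree zero on $M_I$ is the restriction of a bundle on $\Tw(M)$ which is stable on every fibre.
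\end{theorem}

The extension is obtained by pulling back along $\sigma$ the Hermitian-Einstein connection, which is anti-self-dual. Our first lemma allows us to control all subsheaves of large degree by finitely many conditions. We denote contraction with a covector $\eta$ by $\iota_\eta$.

\begin{lemma} \label{lem:points}
Let $G$ be a bundle on $M_I$ and $d \in \mathbb{R}$. There are only finitely many nonzero spaces $\Hom(A, \Lambda^s G)$, where $s \ge 1$ and $A$ is a line bundle with $\deg A \ge d$. Outside any given finite set one can find finitely many distinct points $x_j$, and nonzero covectors $\eta_j \in G_{x_j}^*$, such that every nonzero element $\lambda$ of one of these spaces satisfies $\iota_{\eta_j}\lambda(x_j) \ne 0$ for some $j$.
\end{lemma}

\begin{proof}
On a compact K\"ahler manifold, the invertible subsheaves of degree at least $d$ of a fixed bundle form a compact subset of its Quot space (\cite{teleman}; see also \cite[Proposition 3.5]{tomberg2}). As $\Pic M_I$ is discrete, the first assertion follows. Now choose the pairs $(x_j, \eta_j)$ one at a time. If some $\lambda \ne 0$ is annihilated by all pairs chosen so far, take a new point with $\lambda(x) \ne 0$ and a covector with $\iota_\eta \lambda(x) \ne 0$. The sum of the dimensions of the annihilated subspaces decreases, so the process stops.
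\end{proof}

We call such a collection $(x_j, \eta_j)$ a \emph{$d$-separating system} for $G$. The second lemma is the Serre construction.

\begin{lemma} \label{lem:serre}
Let $X$ be a compact complex manifold of dimension $m$, let $P$ be a bundle, and let $F$ be a sheaf of homological dimension at most 1. There is an exact sequence
\[
0 \to H^1(F^* \otimes P) \to \Ext^1(F, P) \to \Hom\left(P^*, \sExt^1(F, \OO)\right) \xrightarrow{\ \partial\ } H^2(F^* \otimes P).
\]
An extension of $F$ by $P$ is locally free if the corresponding map $P^* \to \sExt^1(F, \OO)$ is surjective. If $F$ is the kernel of a surjection from a bundle $G$ to a Cohen--Macaulay sheaf $Q$ of codimension 2, then $\partial$ is dual to the natural map
\[
H^{m-2}(G \otimes P^* \otimes K_X) \longrightarrow H^{m-2}(Q \otimes P^* \otimes K_X).
\]
\end{lemma}

\begin{proof}
The sequence comes from the local-to-global spectral sequence. An extension $E$ has homological dimension at most 1, and $\sExt^1(E, \OO)$ is the cokernel of $P^* \to \sExt^1(F, \OO)$. This gives the second assertion. In the last situation $\partial$ is, up to sign, the map $\Ext^2(Q, P) \to \Ext^2(G, P)$, and we apply Serre duality.
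\end{proof}

\section{Modifications along the fibres of the twistor projection} \label{sect:modif}

In this section $M$ is any compact simple hyperk\"ahler manifold, of dimension $2n$, and $Z = \Tw(M)$. Let $E$ be a bundle on $Z$ and $L$ a line bundle on $M_I$. Surjections $\varphi : E_I \to L$ and $\psi : E_I^* \to L$ define bundles
\[
E^-_\varphi = \Ker(E \to L), \qquad E^+_\psi = \left(\Ker(E^* \to L)\right)^*,
\]
which satisfy $E(-1) \subset E^-_\varphi \subset E \subset E^+_\psi \subset E(1)$. We say that they are obtained from $E$ by \emph{lowering} and by \emph{raising} at $I$. The result of finitely many such operations is a \emph{modification} of $E$. The saturated subsheaves of $E$ and of a modification correspond bijectively, and the two bundles agree away from finitely many fibres. Modifications therefore preserve irreducibility and generic fibrewise stability.

In topological K-theory we have $K^0(Z) = K^0(M) \oplus K^0(M)\tau$, where $\tau = 1 - [\OO(-1)]$. The class $\tau$ has square zero, and its dual is $-\tau$. Near $M_I$ the inclusion $E^-_\varphi \to E$ is topologically the endomorphism $\mathrm{diag}(1, t)$ of $\Ker\varphi \oplus L$, where $t$ is a coordinate on $\CP$ centred at $I$. Hence
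\begin{equation} \label{eq:K}
[E^-_\varphi] = [E] - [L]\tau, \qquad [E^+_\psi] = [E] + [L^{-1}]\tau.
\end{equation}
Theorem B is the case $w = 0$ of the following result.

\begin{theorem} \label{thm:modif}
Let $E$ be a bundle of rank $r > 2n$ on $Z$. Let $V$ be a topological bundle of rank $r$ such that $[V] - [E] = w\tau$, where $w \in K^0(M)$ is an integral linear combination of classes of line bundles. Then there are holomorphic families of stable modifications of $E$, topologically isomorphic to $V$, whose classifying maps to the moduli space have arbitrarily large rank.
\end{theorem}

We will need a global generation statement which is uniform in $I$. Call a class $\alpha$ with $\alpha^+ \ne 0$ \emph{$c$-positive} if its harmonic representative is at least $c\,\omega_{I(\alpha)}$ as a $(1,1)$-form on $M_{I(\alpha)}$. Changing the signs of both the form and the complex structure, we see that $-\alpha$ is $c$-positive whenever $\alpha$ is.

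\begin{lemma} \label{lem:uniform}
Let $E$ be a bundle of rank $r > 2n$ on $Z$. There is $c > 0$ such that for every $c$-positive integral class $\alpha$, both $E_{I(\alpha)}$ and $E^*_{I(\alpha)}$ admit surjections onto $L_\alpha$.
\end{lemma}

\begin{proof}
Fix a Hermitian metric on $E$. For $(x, I) \in Z$ choose a function $\chi$ on $M_I$ which is smooth away from $x$ and equals $2n\log|z|^2$ near $x$, in holomorphic coordinates centred at $x$. Using finitely many charts of $Z$ adapted to $\pi$, we can arrange that $\sqrt{-1}\partial\bar\partial\chi \ge -c_0\,\omega_I$ with $c_0$ independent of $(x, I)$. The curvature of $E_I$ is also uniformly bounded. Put $I = I(\alpha)$, and give $L_\alpha$ a metric with harmonic curvature. If $c$ is large, then $E_I \otimes L_\alpha$ with the weight $e^{-\chi}$ is Nakano positive. The canonical bundle of $M_I$ is trivial and the multiplier ideal of $\chi$ is $\mathfrak{m}_x$, so the $L^2$ estimates \cite[Chapter VIII]{demailly} give $H^1(E_I \otimes L_\alpha \otimes \mathfrak{m}_x) = 0$. Thus $E_I \otimes L_\alpha$ is globally generated, and so is $E_I^* \otimes L_\alpha$ by the same argument. A general section of a globally generated bundle of rank greater than $\dim M_I$ has no zeros.
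\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modif}]
We first correct the topological type, then achieve stability, and finally introduce parameters.

\subsection*{Step 1}
Write $e^\alpha \in K^0(M)$ for the class of the topological line bundle with first Chern class $\alpha$, and let $c$ be as in Lemma \ref{lem:uniform}. Suppose that $\alpha$ is $c$-positive. By \eqref{eq:K}, lowering at $I(\alpha)$ by means of $L_\alpha$ subtracts $e^\alpha\tau$ from $[E]$, and raising at $-I(\alpha)$ by means of $L_{-\alpha}$ adds $e^\alpha\tau$.

Let $\beta \in H^2(M, \Z)$ be arbitrary. Choose rational classes $a_0, \ldots, a_{2n}$ close to one class $[\omega_{I_0}]$, and put $a_T = \sum_{j \in T} a_j$ for nonempty $T \subseteq \{0, \ldots, 2n\}$. Each $a_T$ is then $\frac12$-positive, and for a general choice the vectors $a_T^+$ are pairwise non-proportional. If $m$ is large and divisible, the classes $\beta + ma_T$ are integral and $c$-positive, and the points $\pm I(\beta + ma_T)$ are all distinct. Since $M$ has real dimension $4n$, the product of the $2n+1$ classes $1 - e^{ma_j}$ is zero. Multiplying it by $e^\beta$, we get
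\[
e^\beta = \sum_{T \ne \varnothing} (-1)^{|T|+1} e^{\beta + ma_T}.
\]
Operations on distinct fibres can be carried out independently. So $E$ has modifications of class $[E] + e^\beta\tau$ and of class $[E] - e^\beta\tau$. Repeating this with the new bundle in place of $E$, we arrive at a modification of class $[V]$. Because $\dim_{\mathbb{R}} Z = 4n + 2 \le 2r$, topological bundles of rank $r$ are determined by their classes in $K^0(Z)$. We may therefore assume that $E$ is topologically isomorphic to $V$.

\subsection*{Step 2}
Fix a $1$-positive integral class $\alpha$ and put $I = I(\alpha)$. The bundles $L_\alpha$ on $M_I$ and $L_{-\alpha}$ on $M_{-I}$ are ample. For $m \gg 0$ take general surjections
\begin{equation} \label{eq:pair}
\varphi : E_I \longrightarrow L_{m\alpha}, \qquad \psi : E^*_{-I} \longrightarrow L_{-m\alpha},
\end{equation}
and let $E'$ be the result of lowering by $\varphi$ and raising by $\psi$. By \eqref{eq:K}, $[E'] = [E]$. We claim that if $S \subset E$ is saturated of rank $0 < s < r$, then the corresponding subsheaf $S' \subset E'$ has degree $\deg S - 1$.

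Consider the condition that contraction with $\varphi$ be injective on all the spaces $\Hom(A, \Lambda^s E_I)$ with $s \ge 1$ and $\deg A \ge 0$. By Lemma \ref{lem:points} it is a Zariski open condition on $\varphi$. For $m \gg 0$ it can be met, since we can prescribe the values of $\varphi$ at the points of a $0$-separating system. So it holds for general $\varphi$. Now $(\det S)|_{M_I}$ has degree zero, and its map to $\Lambda^s E_I$ is nonzero because $S$ is saturated. Thus $\varphi$ does not vanish on $S$ at a general point of $M_I$, and lowering decreases $\deg S$ by exactly 1.

The same argument applies to $\psi$ and the annihilator of the subsheaf in the dual bundle. The degree of the annihilator is the degree of the subsheaf minus that of the whole bundle. Raising decreases it by 1, and increases the degree of the whole bundle by 1, so the degree of the subsheaf is unchanged. This proves the claim.

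The degrees of subsheaves of $E$ are bounded above. Indeed, $\det S \to \Lambda^s E$ is nonzero on some twistor line, and the splitting types of $\Lambda^s E$ on twistor lines are bounded by semicontinuity and compactness. After repeating the passage from $E$ to $E'$ sufficiently often, we may assume that
\begin{equation} \label{eq:margin}
\deg S + 1 < \frac{\rk S}{r}\deg E \quad \text{for all } S \subset E \text{ with } 0 < \rk S < r.
\end{equation}

\subsection*{Step 3}
Keep this $E$ fixed. For $m \gg 0$ choose one surjection $\psi$ as in \eqref{eq:pair}, and let $[\varphi]$ run over the open set $B_m \subset \mathbb{P}\Hom(E_I, L_{m\alpha})$ of surjections. We obtain a holomorphic family of bundles $E_\varphi = (E^+_\psi)^-_\varphi$, all topologically isomorphic to $V$. Lowering does not increase the degree of a saturated subsheaf, and raising increases it by at most 1. So each $E_\varphi$ is stable by \eqref{eq:margin}.

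Distinct points of $B_m$ give distinct subsheaves $E_\varphi \subset E(1)$, each containing $E(-1)$. If $E_\varphi \cong E_{\varphi_0}$, then $E_\varphi$ is the image of an element of
\[
\Hom(E_{\varphi_0}, E(1)) \subseteq \Hom(E(-1), E(1)),
\]
and this element determines $[\varphi]$. The fibres of the classifying map of $B_m$ therefore have dimension at most $h^0(\End E \otimes \OO(2))$. This number does not depend on $m$, while $\dim B_m \to \infty$.
\end{proof}

\begin{corollary} \label{cor:K3}
Let $M$ be a K3 surface with any hyperk\"ahler metric, and $E$ a bundle of rank $r \ge 3$ on $\Tw(M)$. Every topological bundle $V$ with $V|_M \cong E|_M$ underlies stable modifications of $E$.
\end{corollary}

\begin{proof}
The Chern character identifies $K^0(M)$ with $H^*(M, \Z)$. If $u \cdot v = 1$, then $(1 - e^u)(1 - e^v)$ is the class of a point. Hence line bundles generate $K^0(M)$, and Theorem \ref{thm:modif} applies.
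\end{proof}

\section{Stable and irreducible bundles on the twistor space of a K3 surface} \label{sect:K3}

\begin{definition} \label{def:very-general}
A hyperk\"ahler metric on a K3 surface $M$ is \emph{very general} if any two linearly independent classes in $H^2(M, \Z)$ have linearly independent projections to $H^+$.
\end{definition}

This excludes countably many proper real analytic subsets of the Grassmannian of positive three-planes. Throughout the section we assume that the metric is very general, and put $Z = \Tw(M)$. Then $H^-$ contains no nonzero integral class, each $\Pic M_I$ has rank at most 1, and $\Pic M_I = 0$ for all but countably many $I$.

We have $K_Z = \OO(-4)$ and $R^1\pi_*\OO = 0$, and relative duality gives $R^2\pi_*\OO = \OO_{\CP}(2)$. It follows that $\Pic Z$ is generated by $\OO(1)$, that $\chi(\OO_Z) = 4$, and that
\begin{equation} \label{eq:coh}
H^1(Z, \OO(-a)) = H^1(\CP, \OO(-a)), \qquad H^2(Z, \OO(-a)) = H^0(\CP, \OO(2-a)).
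\end{equation}
Let $h = c_1(\OO(1))$, so that $h^2 = 0$, and let $[\ell]$ be the class of a twistor line. A topological bundle $V$ with $c_1(V|_M) = 0$ has
\begin{equation} \label{eq:chern}
c_1 = ah, \qquad c_2 = k[\ell] + \beta h, \qquad a, k \in \Z, \quad \beta \in H^2(M, \Z),
\end{equation}
where $k = c_2(V|_M)$.

Corollary \ref{cor:K3} says nothing about rank 2. There we will realize $\beta$ by means of curves. Call $\delta \in H^2(M, \Z)$ a \emph{root} if $\delta^2 = -2$.

\begin{lemma} \label{lem:lattice}
Every $\beta \in H^2(M, \Z)$ is a sum of exactly $j$ roots, for each $j \ge 2$. It is also a sum of four distinct primitive isotropic classes.
\end{lemma}

\begin{proof}
Primitive vectors of a given square in the K3 lattice form one orbit of the orthogonal group \cite[Chapter 14]{huybrechts}. So we can write $\beta = pu + qv$, where $u, v$ and $u', v'$ are standard bases of two orthogonal hyperbolic planes. Put $\gamma = u' - v'$. Then $\beta$ is the sum of the roots $pu + \gamma$ and $qv - \gamma$, and the case $j > 2$ follows by induction. It is also the sum of $pu + u'$, $-u'$, $qv + v'$ and $-v'$.
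\end{proof}

Let $\alpha$ be a root or a primitive isotropic class. Then $\Pic M_{I(\alpha)} = \Z\alpha$, and only positive multiples of $\alpha$ can be classes of curves. So every divisor of class $\alpha$ is reduced and irreducible. By Riemann--Roch and adjunction, a root $\delta$ is the class of a smooth rational curve $C_\delta \subset M_{I(\delta)}$. For a primitive isotropic class $\varepsilon$, the bundle $L_\varepsilon$ has two independent sections. Their zero sets are disjoint, and the general member of the resulting pencil is a smooth elliptic curve.

\begin{lemma} \label{lem:curves}
Let $\delta$ be a root, $d \in \{1, 2\}$, and $B \subset Z$ a compact curve. There is a smooth rational curve $C \subset Z \setminus B$ of class $d[\ell] + \delta h$ on which $TZ$ is globally generated.
\end{lemma}

\begin{proof}
The normal bundle of $C_\delta$ in $Z$ is an extension of $\OO$ by $\OO_{\mathbb{P}^1}(-2)$. If it split, $C_\delta$ would move out of its fibre to first order, and $\delta$ would stay of type $(1,1)$ to first order. But in a suitable coordinate $t$ centred at $I = I(\delta)$, the holomorphic symplectic forms of the fibres are $\Omega + 2t\omega_I - t^2\overline{\Omega}$, and their period over $\delta$ is $2t\int_{C_\delta}\omega_I$, which has a simple zero. So the normal bundle is $\OO_{\mathbb{P}^1}(-1)^{\oplus 2}$, and $H^1(TZ|_{C_\delta}) = 0$.

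Let $Y$ be the union of $C_\delta$ and the twistor lines through $d$ distinct points of it. This is a nodal tree of rational curves. Let $p$ be a smooth point of $Y$ on one of the lines. On a twistor line $TZ \cong \OO(2) \oplus \OO(1)^{\oplus 2}$, which has no $H^1$ even after twisting by $\OO(-2)$. The restriction sequence from $Y$ to $C_\delta$ thus gives $H^1(TZ|_Y(-p)) = 0$, and hence $H^1(TZ|_Y) = 0$.

Choose a smoothing of the abstract curve $Y$ over a disc, with a section through $p$. The obstructions to deforming the map $Y \to Z$ along this smoothing lie in $H^1(TZ|_Y)$, so the map extends after shrinking the disc (compare \cite[II.1.7]{kollar}). The nearby maps embed $\mathbb{P}^1$ as a curve $C$ of the required class. By semicontinuity $H^1(TZ|_C \otimes \OO_{\mathbb{P}^1}(-1)) = 0$, so $TZ|_C$ is globally generated. Finally, the space of maps $\mathbb{P}^1 \to Z$ is smooth near $C$ and its evaluation map is a submersion. As $B$ has codimension 2, a general small deformation of $C$ misses $B$.
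\end{proof}

\begin{proposition} \label{prop:rank2}
Let $a, k \in \Z$ with $ak$ even, and let $\beta \in H^2(M, \Z)$. If $k = 0$ or $k \ge 2$, there is a stable rank 2 bundle on $Z$ with the Chern classes \eqref{eq:chern}. If $k \ge 4$, there is an irreducible one.
\end{proposition}

\begin{proof}
Tensoring with $\OO(1)$ increases $a$ by 2 and does not change $c_2$. We may therefore assume that $a \in \{2, 3\}$.

\subsection*{Step 1}
Suppose that $k = 0$. Write $\beta = \varepsilon_1 + \ldots + \varepsilon_4$ with distinct primitive isotropic classes. The points $I(\varepsilon_j)$ are distinct. Start with $E_0 = \OO(b) \oplus \OO(b')$, where $b + b' = a + 4$ and $|b - b'| \le 1$. Lower it at each $I(\varepsilon_j)$, using a surjection $\OO^{\oplus 2} \to L_{\varepsilon_j}$ given by two independent sections. By \eqref{eq:K} the resulting bundle $E$ has $c_1 = ah$ and $c_2 = \beta h$. A saturated line subsheaf of $E_0$ has degree at most $(a+5)/2$. On each fibre it is spanned by a nonzero constant vector, which our surjections do not annihilate. So the corresponding subsheaf of $E$ has degree at most $(a+5)/2 - 4 < a/2$, and $E$ is stable.

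\subsection*{Step 2}
Suppose that $k \ge 2$. Put $d = a - 1$, so that $d$ divides $k$. If $k/d \ge 2$, write $\beta$ as a sum of $k/d$ roots, and let $C$ be a disjoint union of the corresponding curves of Lemma \ref{lem:curves}. In the remaining case $k = d = 2$, take one such curve, for any root $\delta$, and add to it four elliptic curves lying in distinct fibres, disjoint from it, whose classes add up to $\beta - \delta$. In both cases $[C] = k[\ell] + \beta h$.

On a rational component of $C$, the determinant of the normal bundle $\NN_C$ has degree $4d - 2 = ad$. On an elliptic component it is trivial. Thus $\det \NN_C \cong \OO(a)|_C$ and $\sExt^1(\II_C(a), \OO) \cong \OO_C$. Lemma \ref{lem:serre} gives an exact sequence
\begin{equation} \label{eq:ext}
0 \to H^1(\OO(-a)) \to \Ext^1(\II_C(a), \OO) \to H^0(\OO_C) \xrightarrow{\ \partial\ } H^2(\OO(-a)).
\end{equation}
If $a = 3$, the last group vanishes by \eqref{eq:coh}. If $a = 2$, it is one-dimensional, and $\partial$ is dual to the restriction $H^1(Z, \OO(-2)) \to H^1(C, \OO(-2))$. In that case $C$ consists of $k \ge 2$ sections of $\pi$, and $\partial$ is nonzero on each of them. So in either case $\Ker\partial$ contains a nowhere vanishing function. We get a bundle
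\begin{equation} \label{eq:serre}
0 \longrightarrow \OO \longrightarrow E \longrightarrow \II_C(a) \longrightarrow 0
\end{equation}
with the required Chern classes. Since $C$ dominates $\CP$, every map $\OO(j) \to \II_C(a)$ is zero. Hence the line subsheaves of $E$ have degree at most 0, and $E$ is stable.

\subsection*{Step 3}
Suppose that $k \ge 4$, so that all components of $C$ are rational. We show that $E$ has irreducible small deformations. Let $(T, 0)$ be the reduced Kuranishi space of $E$, with its family $\{E_t\}$. As $E$ is stable, $T$ is a neighbourhood of $E$ in the reduced moduli space. As $H^1(\OO) = 0$, it is the zero set of a holomorphic germ $H^1(\End_0 E) \to H^2(\End_0 E)$, where $\End_0$ denotes trace-free endomorphisms. The groups $H^0(\End_0 E)$ and $H^3(\End_0 E) = H^0(\End_0 E \otimes \OO(-4))^*$ vanish, so Riemann--Roch gives
\begin{equation} \label{eq:lower}
\dim T \ge -\chi(\End_0 E) = (4c_2 - c_1^2) \cdot 2h - 3\chi(\OO_Z) = 8k - 12.
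\end{equation}

Assume that no $E_t$ is irreducible. A saturated line subsheaf of $E_t$ gives a nonzero section of $E_t|_{M_I}$ for every $I$. On the other hand, $C$ meets each fibre in a nonempty finite scheme, so $h^0(E_I) = 1$ for all $I$ by \eqref{eq:serre}. After shrinking $T$, we have $h^0(E_t|_{M_I}) = 1$ for all $(t, I)$. By Grauert's theorem, the direct image of the family on $T \times \CP$ is a line bundle whose formation commutes with base change. It is trivial on $\{0\} \times \CP$, hence trivial after shrinking $T$ again. A generator gives sections of the $E_t$ which vanish on no fibre, and so on no hypersurface. Their zero schemes form a flat family of curves deforming $C$.

We obtain a holomorphic map from $T$ to the Douady space of $Z$. Since $\NN_C$ is globally generated, the dimension of the Douady space at $C$ is at most $h^0(\NN_C) = 4k$. Along the fibre of this map over $C$, the bundles $E_t$ are pairwise non-isomorphic extensions of the form \eqref{eq:serre}, so this fibre injects holomorphically into $\mathbb{P}\Ext^1(\II_C(a), \OO)$. By \eqref{eq:coh} and \eqref{eq:ext}, the Ext group has dimension $k$ if $a = 2$, and $k/2 + 2 \le k$ if $a = 3$. Altogether $\dim T \le 5k - 1$. For $k \ge 4$ this contradicts \eqref{eq:lower}.
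\end{proof}

For higher rank we need one irreducible bundle on one fibre. The bound in the next lemma is the same as the one in Yoshioka's existence results for slope-stable bundles on projective K3 surfaces \cite{yoshioka}. We give a direct proof. Note that a K3 surface $X$ with $\Pic X = 0$ has no curves, and so has only constant meromorphic functions.

\begin{lemma} \label{lem:fibre}
Let $X = M_I$ have $\Pic X = 0$. If $r \ge 2$ and $k \ge 2r$, then $X$ carries an irreducible bundle of rank $r$ with $c_2 = k$.
\end{lemma}

\begin{proof}
All sheaves on $X$ have degree zero, so stable and irreducible mean the same there. For $r = 2$, Proposition \ref{prop:rank2} and Theorem \ref{thm:KVT} give a stable bundle with $c_1 = 0$ and $c_2 = k$ on some fibre, and Theorem \ref{thm:transform} transports it to $X$.

Let $r \ge 3$, and let $A$ be irreducible of rank $r - 1$ with $c_2 = k$. Neither $A$ nor $A^*$ has sections, so $h^1(A) = k - 2r + 2 > 0$. Take a non-split extension
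\[
0 \longrightarrow A \longrightarrow F \xrightarrow{\ q\ } \OO_X \longrightarrow 0.
\]
Then $H^0(F) = 0$. A saturated subsheaf of $F$ either contains $A$ or meets it in zero. In the second case it is zero, since otherwise it would be a line bundle, hence trivial. So $A$ is the only proper nonzero saturated subsheaf.

The restriction $\Hom(F, F) \to \Hom(A, F) = \C$ is bijective. Thus $F$ is simple, $H^2(\End_0 F) = 0$, and the deformations of $F$ are unobstructed. By duality $\Ext^2(F, A) \to \Ext^2(F, F)$ is bijective, and therefore
\[
q_* : \Ext^1(F, F) \longrightarrow \Ext^1(F, \OO_X)
\]
is surjective. Its target has dimension $k - 2r + 1 > 0$. The map $q_*$ gives the obstruction to extending $q$ to a first-order deformation of $F$. So there is a family $\{F_t\}$ over a disc along which $q$ does not extend. Since $h^0(F^*) = 1$, semicontinuity and Grauert's theorem show that $H^0(F_t^*) = 0$ for small $t \ne 0$.

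Suppose that $F_t$ has a saturated subsheaf of rank $0 < s < r$ for a sequence of nonzero $t$ tending to 0. Its determinant is trivial, and gives a section of $\Lambda^s F_t$ whose values are decomposable. After normalization, a subsequence of these sections converges to a nonzero section of $\Lambda^s F$ with decomposable values. This defines a subsheaf of $F$ of rank $s$, so $s = r - 1$. But then $F_t$ has a torsion-free quotient of rank 1, which embeds in $\OO_X$, contradicting $H^0(F_t^*) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We begin with necessity. Let $E$ be a bundle of rank $r \ge 2$ on $Z$. Since $\Pic Z$ is generated by $\OO(1)$, we have $c_1(E|_M) = 0$. On each fibre, Riemann--Roch and Serre duality give
\[
h^0(E_I) + h^0(E_I^*) \ge 2r - k.
\]
Suppose that $k \le 1$, and take $I$ with $\Pic M_I = 0$. One of $E_I$, $E_I^*$ has $r$ linearly independent sections. Since all meromorphic functions on $M_I$ are constant, these sections are independent at a general point. Their determinant is a nonzero constant, so $E_I$ is trivial and $k = 0$. Next suppose that $k < 2r$. Then one of $\pi_*E$, $\pi_*(E^*)$ is nonzero, so $E$ or $E^*$ has a line subsheaf, and $E$ is not irreducible.

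We turn to sufficiency. Let $r = 2$. Wu's formula gives $c_1c_2 \equiv \mathrm{Sq}^2 c_2 \pmod 2$, and $\mathrm{Sq}^2$ vanishes on $H^4(Z, \Z/2)$ because $c_1(Z) = 4h$ is even. So $ak$ is even, and Proposition \ref{prop:rank2} applies. By Theorem \ref{thm:KVT}, the irreducible bundles that it provides are generically fibrewise stable.

Let $r \ge 3$. Topological bundles on $M$ are determined by their rank and Chern classes. For (i), apply Corollary \ref{cor:K3} to the direct sum of $\OO^{\oplus(r-2)}$ and a rank 2 bundle with the given $k$. For (ii), apply it to the twistor transform of the bundle of Lemma \ref{lem:fibre}. The modifications of this transform are generically fibrewise stable, and hence irreducible by Theorem \ref{thm:KVT}.
\end{proof}

\section{Locally free resolutions on twistor spaces} \label{sect:resol}

Now let $N$ be any compact connected anti-self-dual four-manifold, and $\sigma : Z \to N$ its twistor space \cite{AHS}. The twistor line $\ell_x = \sigma^{-1}(x)$ parametrizes the orthogonal complex structures on $T_xN$ compatible with the orientation. Its normal bundle is $\OO_{\mathbb{P}^1}(1)^{\oplus 2}$, so $K = K_Z$ has degree $-4$ on it. The letter $\Gamma$ will always denote a finite union of twistor lines.

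\begin{definition}
A sheaf on $Z$ is \emph{covered} if it is a quotient of a vector bundle. A \emph{cover} is a surjection $U \to \OO_Z$ from a vector bundle. A cover \emph{kills} $H^i(G)$ if the induced map $H^i(Z, G) \to H^i(Z, U^* \otimes G)$ is zero.
\end{definition}

Quotients, direct sums and tensor products of covered sheaves are covered, and tensor products of covers are covers. We will show that every group $H^2(G)$ is killed by a cover. It will follow that covered sheaves are closed under extensions, which reduces Theorem C to a few basic cases.

We have two sources of covers. The first is the Atiyah extension of the canonical bundle,
\[
0 \longrightarrow \Omega^1_Z \longrightarrow U_0 \longrightarrow \OO_Z \longrightarrow 0.
\]
On a twistor line $\ell$ its class has nonzero image in $H^1(\Omega^1_\ell)$, because $\deg K|_\ell \ne 0$. So $U_0|_\ell$ is an extension of $\OO_\ell(-1)^{\oplus 2}$ by the conormal bundle, and
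\begin{equation} \label{eq:U0}
U_0|_\ell \cong \OO_\ell(-1)^{\oplus 4}.
\end{equation}
The second source is the following lemma.

\begin{lemma} \label{lem:lines}
The ideals $\II_\Gamma^m$ are covered.
\end{lemma}

\begin{proof}
It is enough to treat the ideal of one line $\ell$. The groups $H^1(\ell_x, K)$ form a vector bundle over $N$, and each class in $H^1(Z, K)$ gives a continuous section of it. Let $W$ be the finite-dimensional space of these sections. Outside any finite subset of $N$ there are finitely many points at which evaluation is injective on $W$. Choose two disjoint such sets avoiding $\sigma(\ell)$, let $\Gamma_1$ and $\Gamma_2$ be their preimages, and put $\Gamma = \ell \cup \Gamma_1 \cup \Gamma_2$.

The sheaf $\sExt^1(\II_\Gamma, \OO) = \det\NN_\Gamma$ has degree 2 on each line. By Lemma \ref{lem:serre}, the map $\partial : H^0(\det\NN_\Gamma) \to H^2(\OO)$ is dual to the restriction $H^1(Z, K) \to H^1(\Gamma, K)$. Its image is thus $W^*$, and the sections over $\Gamma_1$ alone, or over $\Gamma_2$ alone, already map onto $W^*$. Consequently any section over one line of $\Gamma$ can be completed to an element of $\Ker\partial$. So $\Ker\partial$ generates $\det\NN_\Gamma$, and Lemma \ref{lem:serre} gives a locally free extension of $\II_\Gamma$ by a trivial bundle. Repeat the construction to get $\Gamma'$ with $\Gamma \cap \Gamma' = \ell$. Then $\II_\ell = \II_\Gamma + \II_{\Gamma'}$ is covered.
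\end{proof}

If $\Gamma$ and $\Gamma'$ are disjoint, surjections from bundles onto $\II_\Gamma^m$ and $\II_{\Gamma'}^m$ add up to a cover
\begin{equation} \label{eq:cover}
U \longrightarrow \II_\Gamma^m \oplus \II_{\Gamma'}^m \longrightarrow \OO_Z.
\end{equation}
To see what it kills, we need the injectivity of the Penrose transform. The argument is essentially that of \cite{hitchin}. We include it because our bundles are not pulled back from $N$.

\begin{lemma} \label{lem:penrose}
Let $N^\circ \subseteq N$ be open, and let $A$ be a bundle on $\sigma^{-1}(N^\circ)$ whose summands on every twistor line have degree at most $-2$. A class in $H^1(\sigma^{-1}(N^\circ), A)$ which vanishes on every twistor line is zero.
\end{lemma}

\begin{proof}
Represent the class by a $\bar\partial$-closed $(0,1)$-form $\theta$. On each line, the equation $\bar\partial s_x = \theta|_{\ell_x}$ has a unique solution. It depends smoothly on $x$, since these elliptic operators are all injective. Subtracting $\bar\partial s$, we may assume that $\theta$ vanishes on vectors tangent to the lines. Along $\ell_x$ it is then a section of $A \otimes Q^*$, where $Q = T^{0,1}Z/T^{0,1}\ell_x$.

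Lie brackets with vertical $(0,1)$-fields give $Q$ a holomorphic structure along $\ell_x$. The equation $\bar\partial\theta = 0$, evaluated on one vertical and one arbitrary vector, says that our section is holomorphic. The map $d\sigma$ embeds $Q$ holomorphically in the trivial bundle $T_xN \otimes \C$, and the quotient is the normal bundle $\OO_{\ell_x}(1)^{\oplus 2}$. No nonzero constant vector lies in $Q$, as it would have type $(0,1)$ for two opposite complex structures. Hence $Q \cong \OO_{\ell_x}(-1)^{\oplus 2}$. So $A \otimes Q^*$ has no holomorphic sections, and $\theta = 0$.
\end{proof}

\begin{proposition} \label{prop:kill}
For every sheaf $G$ on $Z$, some cover kills $H^2(G)$. If the support of $G$ has dimension at most 1, some cover kills $H^1(G)$.
\end{proposition}

\begin{proof}
Let $0 \to G' \to G \to G'' \to 0$ be exact. If $U$ kills $H^i(G'')$ and $U'$ kills $H^i(U^* \otimes G')$, then $U \otimes U'$ kills $H^i(G)$. Since $Z$ is compact, every sheaf has a finite filtration whose quotients are torsion-free sheaves on reduced irreducible subspaces. Tensoring with a bundle preserves such filtrations. We may therefore assume that $G$ is a torsion-free sheaf on a reduced irreducible subspace $Y$. There is nothing to prove when $Y$ is a point.

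\subsection*{Step 1}
Let $Y$ be a curve, so that $H^2(G) = 0$. If $Y$ is a twistor line, then $U_0^{\otimes m}$ kills $H^1(G)$ for $m \gg 0$ by \eqref{eq:U0}. Otherwise choose smooth points $p, p' \in Y$ lying on distinct twistor lines $\Gamma, \Gamma'$, and take the cover \eqref{eq:cover}. The map $G \to U^* \otimes G$ factors through $G(mp) \oplus G(mp')$, which has no $H^1$ for $m \gg 0$. This proves the second assertion.

For the first, we will use the following consequence of Serre duality. Suppose that for an ideal $\JJ$ the map
\begin{equation} \label{eq:inj}
\Ext^1(G, K) \longrightarrow \Ext^1(G, K/\JJ K)
\end{equation}
is injective. Then $\Ext^2(\OO/\JJ, G) \to H^2(G)$ is surjective, so $H^2(G) \to \Ext^2(\JJ, G)$ is zero. Thus the cover \eqref{eq:cover} kills $H^2(G)$ provided that \eqref{eq:inj} is injective for $\JJ = \II_\Gamma^m$ and for $\JJ = \II_{\Gamma'}^m$.

\subsection*{Step 2}
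Let $Y$ be a surface. Then $\Ext^1(G, K)$ is the space of sections of $G^\vee = \sExt^1(G, K) = \sHom(G, K(Y)|_Y)$, a torsion-free sheaf on $Y$. Let $p$ be a smooth point of $Y$ at which $G$ is free over $\OO_Y$, and let $\Gamma$ be the twistor line through $p$. Near $p$ the sheaf $G$ has homological dimension 1, so $\sExt^1(G, K/\JJ K) = G^\vee/\JJ G^\vee$ there. For $\JJ = \II_\Gamma^m$, an element of the kernel of \eqref{eq:inj} is therefore a section of $G^\vee$ which vanishes to order at least $m$ at $p$. Since $H^0(G^\vee)$ has finite dimension, the kernel is zero for $m \gg 0$. A second such point on a different twistor line gives $\Gamma'$.

\subsection*{Step 3}
Let $Y = Z$. The sheaf $G^{**}/G$ has support of dimension at most 1. If $U$ kills $H^2(G^{**})$, the image of $H^2(G)$ in $H^2(U^* \otimes G)$ comes from $H^1(U^* \otimes G^{**}/G)$, which can be killed by the second assertion. So we may assume that $G$ is reflexive. It is then locally free outside a finite set. Let $N^\circ$ be the complement of the image of this set in $N$.

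For every $x \in N$, we have $H^1((G \otimes K^{-m})|_{\ell_x}) = 0$ for some $m$, and then for all larger $m$. For fixed $m$ this is an open condition on $x$. Indeed, the twistor lines belong to a holomorphic family of curves, and in such a family the first direct image of any sheaf commutes with restriction to a fibre, being right exact. By compactness one $m$ works for all $x$. So the degrees of the summands of $G|_{\ell_x}$, $x \in N^\circ$, are bounded below. It is enough to kill $H^2$ of $(U_0^*)^{\otimes j} \otimes G$ for one $j$, so by \eqref{eq:U0} we may assume that these degrees are nonnegative. Then $A = G^* \otimes K$ satisfies the hypothesis of Lemma \ref{lem:penrose}.

Suppose that the class of an extension $0 \to K \to B \to G \to 0$ vanishes in $H^1(\ell_x, A)$ for all $x \in N^\circ$. By Lemma \ref{lem:penrose}, there is a retraction $B \to K$ outside finitely many twistor lines. It extends to $Z$, because $\sHom(B, K)$ is reflexive. So the class is zero. In other words, the finite-dimensional space $\Ext^1(G, K)$ embeds in the space of continuous sections of the vector bundle $x \mapsto H^1(\ell_x, A)$ on $N^\circ$. Hence there is a $\Gamma$ lying over $N^\circ$, and avoiding any given finite set of lines, for which
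\[
\Ext^1(G, K) \longrightarrow H^1(\Gamma, A) = \Ext^1(G, K/\II_\Gamma K)
\]
is injective. Two disjoint choices of $\Gamma$ complete the proof.
\end{proof}

\begin{corollary} \label{cor:closure}
\emph{(a)} An extension of covered sheaves is covered.

\emph{(b)} If $F$ has homological dimension at most 1 and $\sExt^1(F, \OO)$ is covered, then $F$ is covered.
\end{corollary}

\begin{proof}
(a) Let $0 \to F' \to F \to F'' \to 0$ be exact, and let $V' \to F'$ and $V'' \to F''$ be surjections from bundles. Let $R$ be the kernel of the first one. Our extension pulls back to a class in $\Ext^1(V'', F')$, and the obstruction to lifting it to $\Ext^1(V'', V')$ lies in $H^2((V'')^* \otimes R)$. By Proposition \ref{prop:kill} the obstruction vanishes after $V''$ is replaced by $V'' \otimes U$ for a suitable cover $U$. The middle term of the lifted extension is a bundle which maps onto $F$.

(b) Take a surjection $P^* \to \sExt^1(F, \OO)$ from a bundle. Its image under the map $\partial$ of Lemma \ref{lem:serre} lies in $H^2(F^* \otimes P)$, and vanishes after $P^*$ is replaced by $P^* \otimes U$ for a suitable cover $U$. That lemma then gives a locally free extension of $F$.
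\end{proof}

\begin{proof}[Proof of Theorem C]
It suffices to show that the sheaves in question are covered. The kernel of a surjection from a bundle is torsion-free, so the construction can then be iterated, and the third syzygy sheaf is locally free. By Corollary \ref{cor:closure}(a), we need only treat torsion-free sheaves on reduced irreducible subspaces. We will use that corollary without further mention for extensions.

\subsection*{Step 1}
Sheaves of finite length are globally generated, hence covered. Let $Y$ be a reduced irreducible curve. Some line bundle of negative degree on $Y$ is covered. If $Y$ is a twistor line, take $K|_Y$. Otherwise take $\OO_Y(-p)$ for a smooth point $p$: if $\ell$ is the twistor line through $p$, it contains the covered sheaf $\II_\ell\OO_Y$ with finite colength. Every sheaf on $Y$ is a quotient of a sum of powers of this line bundle. So all sheaves with support of dimension at most 1 are covered.

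\subsection*{Step 2}
Let $F$ be torsion-free on $Z$. If it has homological dimension at most 1, it is covered by Step 1 and Corollary \ref{cor:closure}(b). This applies to reflexive sheaves, and to ideals of curves without isolated or embedded points.

In general, let $\JJ$ be the annihilator of $F^{**}/F$, and let $\JJ_1/\JJ$ be the largest subsheaf of finite length of $\OO/\JJ$. Choose $\Gamma$ containing its support. By the Artin--Rees lemma, $\JJ' = \JJ_1 \cap \II_\Gamma^m$ is contained in $\JJ$ for $m \gg 0$. The sheaf $\OO/\JJ'$ embeds in $\OO/\JJ_1 \oplus \OO/\II_\Gamma^m$, so it has no isolated or embedded points. Thus $\JJ'$ and $F^{**}$ are covered, and so is $\JJ'F^{**}$. This is a subsheaf of $F$ whose quotient has support of dimension at most 1. Hence $F$ is covered, which proves the first assertion of the theorem.

\subsection*{Step 3}
Let $G$ be torsion-free of rank $\rho$ on a reduced irreducible Moishezon surface $Y \subset Z$. Passing to a projective desingularization, we find $\rho$ meromorphic sections of $G$ which are generically independent. If $\JJ \subset \OO_Y$ is the ideal of their common denominators, they define a map $\JJ^{\oplus\rho} \to G$ whose cokernel has support of dimension at most 1. The sheaf $\JJ$ is a quotient of an ideal of $\OO_Z$, so it is covered by Step 2. Hence $G$ is covered.

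\subsection*{Step 4}
Finally, let $Z = \Tw(M)$ for a K3 surface $M$ with any hyperk\"ahler metric. The only surfaces in $Z$ are the fibres, so we must cover the torsion-free sheaves on $X = M_I$. Duals and degrees of such sheaves will be taken on $X$. If $G' \subset G$ has finite colength, then $G'$ is covered if and only if $G$ is, since $G'$ contains some $\II_\Gamma^m G$ with finite colength. Using Harder--Narasimhan and Jordan--H\"older filtrations and passing to double duals, we reduce to the case of a stable bundle $G$ on $X$.

If $\deg G = 0$, then $G$ is covered by Theorem \ref{thm:transform}. It follows that every semistable sheaf of degree zero on $X$ is covered.

Let $\deg G > 0$, and put $P = (\det G)^{-1}$. By Lemma \ref{lem:points} we can choose two $(\deg P)$-separating systems for $G$ with no point in common. Let $(x_j, \eta_j)$ be their union, and let $G'$ be the kernel of the map $G \to \bigoplus_j \C_{x_j}$ given by the $\eta_j$. Apply Lemma \ref{lem:serre} on $X$ to $G'$ and $P$. The source of $\partial$ is a sum of lines, one for each $x_j$, and $\partial$ is dual to the evaluation map $\lambda \mapsto (\eta_j(\lambda(x_j)))_j$ on $\Hom(P, G)$. Evaluation at either of the two systems is injective, so $\partial$ is surjective on either of the two corresponding summands. Hence $\Ker\partial$ lies in no coordinate hyperplane, and there is a locally free extension
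\[
0 \longrightarrow P \longrightarrow W \longrightarrow G' \longrightarrow 0
\]
on $X$, with $\deg W = 0$.

We claim that $W$ is semistable. Suppose that $S \subset W$ is saturated, of rank $s$ and positive degree. If $S \cap P \ne 0$, then $P \subset S$, and $W/S$ is a torsion-free quotient of $G'$ of negative degree. This is impossible, as $G'$ is stable of positive degree. So $S$ injects into $G$. It is locally free, being reflexive on a surface, and we get a nonzero map $\lambda : \det S \to \Lambda^s G$. Since $S \to G$ factors through $G'$, the covector $\eta_j$ vanishes on the image of the fibre of $S$ at $x_j$. Thus $\iota_{\eta_j}\lambda(x_j) = 0$ for all $j$, contrary to the choice of our systems. This proves the claim. So $W$ is covered, and hence so are $G'$ and $G$.

Let $\deg G < 0$. As a sheaf on $Z$, $G$ has homological dimension 1, and $\sExt^1_Z(G, \OO_Z) \cong G^*$ because the normal bundle of $X$ is trivial. The bundle $G^*$ is stable of positive degree, so it is covered. By Corollary \ref{cor:closure}(b), $G$ is covered too.
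\end{proof}

\end{document}
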